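\documentclass[leqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\B}{B^{s,\alpha}_{p,q,|\log|^\beta}}

\title{Hyperbolic wavelets and anisotropic Besov spaces: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, elementary proof is given of the theorem of Abry, Clausel, Jaffard,
Roux and Vedel that describes anisotropic Besov spaces, up to a logarithm, by
hyperbolic wavelet coefficients. Their sufficient condition is obtained for all
$0<p,q\le\infty$, and their necessary condition for $p\ge1$ and all $q$. For
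$p<1$ the necessary condition is shown to be false, and the same proof supplies
a corrected one whose exponential factor is optimal.
\end{abstract}

\section{Introduction}

Many textures are smoother in one direction than in another. Anisotropic Besov
spaces measure this difference. Since the anisotropy of an image is seldom known
beforehand, one would like to test membership in all these spaces on a single
family of coefficients. Two kinds of bases are available.
\begin{itemize}
\item \emph{Anisotropic wavelet bases} \cite{T06} describe the spaces exactly,
but the basis changes with the anisotropy.
\item \emph{Hyperbolic wavelet bases} \cite{DKT} dilate the two variables
independently, so that no anisotropy is built in. They are used in adaptive
estimation \cite{NvS} and in texture analysis \cite{Roux}.
\end{itemize}
Abry, Clausel, Jaffard, Roux and Vedel \cite[Theorem 2.2]{A} stated that one
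hyperbolic basis describes every anisotropic Besov space up to a logarithmic
factor. That theorem is the subject of the present article. All references to
\cite{A}, including the corrections below, concern the arXiv text of 2012.

Let us first review the existing arguments. The proof in \cite{A} goes through
auxiliary spaces, defined by a hyperbolic Littlewood--Paley analysis. A Fourier
multiplier theorem compares them with Besov spaces. A sampling lemma and almost
orthogonality estimates, adapted from Frazier and Jawerth \cite{FJ}, then
compare them with sequence spaces. Sch\"afer, Ullrich and Vedel \cite{SUV}
extended this second stage to general wavelets and to Triebel--Lizorkin spaces;
see also \cite{ELV}. The closest work on the first stage is that of Nguyen and
Sickel \cite[Lemma 4.2]{NS}, who compare isotropic and hyperbolic
Littlewood--Paley blocks by a convolution inequality for band-limited functions.
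Our estimates \eqref{e:syn} and \eqref{e:ana} are anisotropic wavelet
counterparts of theirs, and the loss that we find for $p<1$ already appears in
their lemma. A different route, in the isotropic case, is to estimate the change
of basis between isotropic and hyperbolic wavelets \cite{HvR}.

Here we apply the operators $\Delta_j$ that define the Besov norm directly to
the wavelets. Only $O(1+j)$ pairs of scales survive, and a surviving wavelet
keeps its size and its localization, however elongated it is. Each implication
then follows from one weighted inequality and a count of scales. The auxiliary
spaces, the multiplier theorem, the sampling lemma and the almost orthogonality
estimates are not needed, nor is any known wavelet characterization of a Besov
space. The tools that remain are classical. H\"older's inequality is used as in
Meyer's treatment of ordinary wavelets \cite{M}. For $p<1$ we apply Nikol'skii's
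inequality to a product, as in the usual proof of the convolution inequality
\cite[1.5.1]{T83}; its two-line proof is included.

The results are stated in Section~\ref{s:global}. Section~\ref{s:local}, which
is independent of the rest, explains why the two local theorems of \cite{A} are
not reproved. The proofs are collected in Section~\ref{s:proofs}, that of the
main theorem being Section~\ref{s:main}.

\section{Global regularity and hyperbolic wavelet coefficients}\label{s:global}

We recall the spaces, then the basis, and state the results. Throughout,
$t^+=\max(t,0)$, and the \emph{spectrum} of a function is the support of its
Fourier transform. We write $A\lesssim B$ if $A\le CB$, where $C$ does not
depend on the function analyzed, on the point, or on scale and position indices.

\subsection{Anisotropic Besov spaces}

Fix $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=2$, and let
$2^{t\alpha}=\mathrm{diag}(2^{t\alpha_1},2^{t\alpha_2})$. Let $\theta_0\ge0$ be
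smooth, equal to $1$ on $[-1,1]^2$, and zero where
$\max_i2^{-\alpha_i}|\xi_i|\ge1$. Put
\[
\theta_j(\xi)=\theta_0(2^{-j\alpha}\xi)-\theta_0(2^{-(j-1)\alpha}\xi)\quad(j\ge1),
\qquad
\Delta_jf=\mathcal F^{-1}(\theta_j\widehat f\,)\quad(j\ge0).
\]
Then $\sum_j\theta_j=1$.

\begin{definition}
Let $0<p,q\le\infty$, $s,\beta\in\R$ and $\omega_j=(1+j)^{-\beta}2^{js}$. The
space $\B$ consists of the $f\in\Sc'(\R^2)$ for which
\[
\|f\|_{\B}=\big\|\big(\omega_j\|\Delta_jf\|_p\big)_{j\ge0}\big\|_{\ell^q}<\infty .
\]
\end{definition}

\subsection{The wavelet characterization}

Let $\varphi$ and $\psi$ be Meyer's scaling function and wavelet \cite{M}. We
use the following standard facts. Both are real Schwartz functions, and
$\int\varphi=1$. Their spectra lie in $\{|\xi|\le4\pi/3\}$ and
$\{2\pi/3\le|\xi|\le8\pi/3\}$ respectively. The functions $\varphi(\cdot-k)$ and
$2^{\ell/2}\psi(2^\ell\cdot-k)$, for $\ell\ge0$ and $k\in\Z$, form an
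orthonormal basis of $L^2(\R)$.

\begin{definition}
For $m=(m_1,m_2)\in\{-1,0,1,\dots\}^2$, put $|m|=m_1^++m_2^+$ and
$D_m=\mathrm{diag}(2^{m_1^+},2^{m_2^+})$. Let $\Psi_m$ be the tensor product
whose $i$th factor is $\varphi$ if $m_i=-1$ and $\psi$ otherwise. For $k\in\Z^2$
and $f\in\Sc'(\R^2)$, set
\[
\psi_{m,k}(x)=\Psi_m(D_mx-k),\qquad
c_{m,k}=2^{|m|}\langle f,\psi_{m,k}\rangle,\qquad
a_m=a_m(f)=2^{-|m|/p}\|c_{m,\cdot}\|_{\ell^p}.
\]
\end{definition}

The functions $2^{|m|/2}\psi_{m,k}$ form an orthonormal basis of $L^2(\R^2)$.
As in \cite{A}, the scales are grouped into the sets
\[
\Gamma_j=\big\{m:\ m_i\le\lfloor j\alpha_i\rfloor+1\text{ for both }i,\quad
m_i\ge\lfloor (j-1)\alpha_i\rfloor-1\text{ for at least one }i\big\}.
\]

\begin{theorem}\label{t:main}
Let $0<p,q\le\infty$ and $s,\beta\in\R$. Put
\[
r=\min(p,1),\qquad \sigma=1/r-1,\qquad \gamma=(1/r-1/q)^+ .
\]
For every $f\in\Sc'(\R^2)$,
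\begin{equation}\label{e:suff}
\|f\|_{\B}\lesssim
\Big(\sum_{j\ge0}(1+j)^{\gamma q}\,\omega_j^q\sum_{m\in\Gamma_j}a_m^q\Big)^{1/q},
\end{equation}
and conversely
\begin{equation}\label{e:nec}
\Big(\sum_{j\ge0}\frac{\omega_j^q}{1+j}
\sum_{m\in\Gamma_j}\big(2^{-\sigma(2j-|m|)}a_m\big)^q\Big)^{1/q}
\lesssim\|f\|_{\B}.
\end{equation}
If $q=\infty$, the two sums are replaced by the suprema of
$(1+j)^\gamma\omega_ja_m$ and of $\omega_j2^{-\sigma(2j-|m|)}a_m$, over $j\ge0$
and $m\in\Gamma_j$.
\end{theorem}

The first assertion of \cite[Theorem 2.2]{A} has the exponent
$\sigma+(1-1/q)^+$ in place of $\gamma$. That exponent is at least $\gamma$, so
\eqref{e:suff} contains the assertion, and improves it when $p,q<1$. The second
assertion says that the left side of \eqref{e:nec}, without the factor
$2^{-\sigma(2j-|m|)}$, is finite for $f\in\B$. For $p\ge1$ we have $\sigma=0$,
so this follows from \eqref{e:nec}. For $p<1$ it is false, by the case $\tau=0$
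of the next result.

\begin{proposition}\label{p:sharp}
Let $p<1$ and $\tau<\sigma$, and let $\alpha,s,\beta,q$ be arbitrary. There is
$f\in\B$ for which the left side of \eqref{e:nec}, with $\tau$ in place of
$\sigma$, is infinite. This remains so if any power of $1+j$ is inserted and if
only the indices $m_1,m_2\ge0$ are kept.
\end{proposition}

The step that fails in \cite{A} lies in the proof of Theorem 4.1 there. The
hyperbolic cut-offs, dilated by $2^{j\alpha}$, are said to be uniformly bounded
in a Sobolev space, and the elongated ones are not.

\begin{remark}
Three conventions of \cite{A} have been made precise. Powers of $j$ are read as
powers of $1+j$. Both $\alpha_i$ are positive, since otherwise $\theta_0$ does
not exist. Finally, the sets $\Gamma_j$ include the indices $m_i=-1$. This only
strengthens \eqref{e:nec}, and it is indispensable in \eqref{e:suff}, as
$f(x)=x_1$ shows.
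\end{remark}

\section{Local regularity and hyperbolic wavelet leaders}\label{s:local}

The article \cite{A} also states a pointwise criterion (Theorem 3.1) and an
upper bound for the multifractal spectrum (Theorem 3.2). Neither holds in the
form given there, already for $\alpha=(1,1)$.

Attach $c_{m,k}$ to the rectangle $\prod_i2^{-m_i}[k_i,k_i+1)$. The leader
$d_{m,k}$ is the supremum of the moduli of the coefficients attached to its
subrectangles. The quantity $d_m(x_0)$ is the same supremum for the threefold
enlargement of the rectangle of scale $m$ containing $x_0$. Consider
\[
f(x)=g(x_1)h(x_2),\qquad g(t)=\sum_{\ell\ge0}2^{-\ell/2}\psi(2^\ell t),
\qquad h\in\Sc(\R).
\]
Since $\sum_\ell2^{-\ell/2}\min(1,2^\ell\delta)\lesssim\delta^{1/2}$, the
function $f$ is uniformly H\"older of order $1/2$. No polynomial $P$ satisfies
$g(t)-P(t)=O(|t|^\nu)$ at $0$ with $\nu>1/2$, because integration against
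$2^\ell\psi(2^\ell t)$ would give $2^{-\ell/2}=O(2^{-\ell\nu})$. So $f$ has
H\"older exponent $1/2$ at every point $(0,b)$ with $h(b)\ne0$.

\begin{itemize}
\item Theorem 3.1 first asserts that $f\in C^s(x_0)$ implies
$d_m(x_0)=O(2^{-s\max(m_1,m_2)})$. Take $h$ vanishing near $0$, with
$\int h\psi=1$. Then $f$ vanishes near the origin, but
$d_{(\ell,0)}(0)\ge2^{-\ell/2}$.

\item It also asserts the converse, up to a logarithm, for uniformly H\"older
functions. Take $h=\psi(\cdot-10)$. As $h$ is analytic, there is $b\in(0,1)$
with $h(b)\neq0$. The nonzero coefficients are attached to the rectangles
$[0,2^{-\ell})\times[10,11)$. So every $d_m(x_0)$ vanishes at $x_0=(0,b)$,
although the exponent there is $1/2$.

\item For this last $f$ and $p>0$, the structure function
$2^{-2j}\sum_{m\in\Gamma_j}\sum_kd_{m,k}^p$ has a bounded number of nonzero
terms, and is of order $2^{-j\zeta}$ with $\zeta=2+p/2$. Theorem 3.2 would bound
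the Hausdorff dimension of the set of points with exponent $1/2$ by
$p/2-\zeta+2=0$. That set contains a segment.
\end{itemize}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:main}

\paragraph{Step 1: the action of $\Delta_j$ on a wavelet.}
Let $n(m)=\max_im_i^+/\alpha_i$. The even function
$\max(1,|\xi_1|^{1/\alpha_1},|\xi_2|^{1/\alpha_2})$ is comparable to $2^j$ on
the support of $\theta_j$, and to $2^{n(m)}$ on the spectrum of $\psi_{m,k}$.
Hence, for a suitable constant $L$, these two sets are disjoint unless
$|n(m)-j|\le L$. We write $m\sim j$ for this last condition. Enlarging $L$ if
necessary, we read from the definitions that
\begin{equation}\label{e:count}
m\in\Gamma_{\lceil n(m)\rceil},\qquad
\Gamma_j\subset\{m:m\sim j\},\qquad
\#\{m:m\sim j\}\lesssim1+j .
\end{equation}
For the count, note that one coordinate $m_i$ equals $j\alpha_i+O(1)$ and the
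other is $O(1+j)$.

For a given $m$, put $w_k(x)=(1+|D_mx-k|)^{-3}$, so that $\sum_kw_k\lesssim1$
and $\int w_k\lesssim2^{-|m|}$. We claim that
\begin{equation}\label{e:loc}
|\psi_{m,k}|+|\Delta_j\psi_{m,k}|\lesssim w_k^{1/r}\qquad(m\sim j).
\end{equation}
Indeed, $\Delta_j\psi_{m,k}(x)=G(D_mx-k)$, where
$\widehat G(\xi)=\theta_j(D_m\xi)\widehat{\Psi_m}(\xi)$. The entries of
$2^{-j\alpha}D_m$ are at most $2^{2L}$, so each derivative of
$\theta_j(D_m\cdot)$ is bounded uniformly in $m\sim j$. There are only four
functions $\Psi_m$. Thus $\Psi_m$ and $G$ stay in a bounded subset of
$\Sc(\R^2)$, which gives \eqref{e:loc}.

\paragraph{Step 2: from the coefficients to $\Delta_jf$.}
For every $x$,
\begin{equation}\label{e:exp}
\Delta_jf(x)=\sum_{m\sim j}\sum_kc_{m,k}\,\Delta_j\psi_{m,k}(x).
\end{equation}
To see this, expand $K=(\mathcal F^{-1}\theta_j)(x-\cdot)$ in the basis:
$K=\sum_{m\sim j}\sum_k2^{|m|}\Delta_j\psi_{m,k}(x)\,\psi_{m,k}$. Finitely many
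$m$ occur, and the coefficients decay rapidly in $k$. So the series converges in
$\Sc$, and we may apply $f$ to it.

For $p<\infty$ we have
\[
\Big(\sum_k|c_{m,k}|\,w_k^{1/r}\Big)^p\lesssim\sum_k|c_{m,k}|^p\,w_k ,
\]
by subadditivity of $t\mapsto t^p$ if $p\le1$, and by H\"older's inequality and
$\sum_kw_k\lesssim1$ if $p>1$. Integrating and using \eqref{e:loc}, we find that
the inner sum in \eqref{e:exp} has $L^p$ norm $\lesssim a_m$. For $p=\infty$
this is immediate from $\sum_kw_k\lesssim1$. Since $\|\cdot\|_p^r$ is
subadditive,
\begin{equation}\label{e:syn}
\|\Delta_jf\|_p\lesssim\Big(\sum_{m\sim j}a_m^r\Big)^{1/r}.
\end{equation}

\paragraph{Step 3: from $\Delta_jf$ to the coefficients.}
Since $\sum_j\theta_j=1$, Step 1 gives
\begin{equation}\label{e:coef}
c_{m,k}=2^{|m|}\sum_{j:\,m\sim j}\int\psi_{m,k}\,\Delta_jf ,
\end{equation}
a sum of at most $2L+1$ terms. Each integrand $h=\psi_{m,k}\Delta_jf$ is a
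Schwartz function, because $\Delta_jf$ and its derivatives grow at most
polynomially. If $1\le p<\infty$, then \eqref{e:loc} and H\"older's inequality
give
\[
\|h\|_1^p\lesssim2^{|m|(1-p)}\int|\Delta_jf|^p\,w_k .
\]
If $p<1$, we use that the spectrum of $h$ lies in a rectangle
$\{|\xi_i|\lesssim2^{j\alpha_i},\ i=1,2\}$, of area $\lesssim2^{2j}$. Fourier
inversion gives $\|h\|_\infty\lesssim2^{2j}\|h\|_1$. Inserting this in
$\|h\|_1\le\|h\|_\infty^{1-p}\|h\|_p^p$, we get
\[
\|h\|_1^p\lesssim2^{2j(1-p)}\|h\|_p^p
\lesssim2^{2j(1-p)}\int|\Delta_jf|^p\,w_k .
\]
In either case, sum over $k$, multiply by $2^{|m|(p-1)}$ and take $p$th roots.
By \eqref{e:coef},
\begin{equation}\label{e:ana}
a_m\lesssim\sum_{j:\,m\sim j}2^{\sigma(2j-|m|)}\|\Delta_jf\|_p .
\end{equation}
For $p=\infty$ this follows directly from \eqref{e:coef} and
$\|\psi_{m,k}\|_1\lesssim2^{-|m|}$.

\paragraph{Step 4: summation over the scales.}
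By \eqref{e:count}, the sum in \eqref{e:syn} has $O(1+j)$ terms, and each of its
indices lies in some $\Gamma_{j'}$ with $|j'-j|\le2L$. On sequences of length
$N$ one has $\|\cdot\|_{\ell^r}\le N^\gamma\|\cdot\|_{\ell^q}$. Hence
\[
\|\Delta_jf\|_p\lesssim(1+j)^\gamma
\sum_{|j'-j|\le2L}\big\|(a_m)_{m\in\Gamma_{j'}}\big\|_{\ell^q}.
\]
Likewise, \eqref{e:ana} and \eqref{e:count} give
\[
(1+j)^{-1/q}\big\|(2^{-\sigma(2j-|m|)}a_m)_{m\in\Gamma_j}\big\|_{\ell^q}
\lesssim\sum_{|j'-j|\le2L}\|\Delta_{j'}f\|_p .
\]
Multiply both inequalities by $\omega_j$ and take $\ell^q$ norms in $j$. The
ratios $\omega_j/\omega_{j'}$ and $(1+j)/(1+j')$ are bounded for $|j'-j|\le2L$,
so we obtain \eqref{e:suff} and \eqref{e:nec}. \qed

\begin{remark}
If $p=2$, orthogonality applied to \eqref{e:exp} and \eqref{e:coef} gives
\[
\|\Delta_jf\|_2^2\lesssim\sum_{m\sim j}a_m^2,\qquad
\sum_{m\in\Gamma_j}a_m^2\lesssim\sum_{|j'-j|\le2L}\|\Delta_{j'}f\|_2^2 .
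\]
So for $p=q=2$ the squared norm of $f$ is equivalent to
$\sum_j\omega_j^2\sum_{m\in\Gamma_j}a_m^2$. This recovers the exact description
of anisotropic Sobolev spaces in \cite[Theorem 2.4]{A}.
\end{remark}

\subsection{Proof of Proposition~\ref{p:sharp}}

Choose $b$ with $\psi(b)\ne0$, and $0<\varepsilon<\alpha_2(\sigma-\tau)$. For
each integer $\ell\ge0$ write $t=t(\ell)=\ell/\alpha_1$, and set
\[
u_\ell(x)=\psi(2^{\ell}x_1)\,\varphi\big(2^{t\alpha_2}(x_2-b)\big),\qquad
f=\sum_{\ell\ge0}2^{t(2/p-s-\varepsilon)}u_\ell .
\]
For every $N$, the wavelet $\psi$ is the $N$th derivative of a Schwartz
function. Hence
$|\langle u_\ell,\chi\rangle|\le C_N2^{-\ell N}\|\partial_1^N\chi\|_1$ for
$\chi\in\Sc$, and the series converges in $\Sc'$.

The function $u_\ell$ is a translate of
$(\psi\otimes\varphi)(2^{t\alpha}\cdot)$. Step 1 applies to it, with
$2^{t\alpha}$ in place of $D_m$. It shows that $\Delta_ju_\ell=0$ unless
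$j=t+O(1)$, and that $\|\Delta_ju_\ell\|_p\lesssim2^{-2t/p}$ in that case.
Therefore $\|\Delta_jf\|_p\lesssim2^{-j(s+\varepsilon)}$, and $f\in\B$.

Now take $m=(\ell,0)$, which belongs to $\Gamma_j$ for $j=\lceil t\rceil$. By
orthogonality in the first variable, and since $\int\varphi=1$,
\[
c_{m,0}=2^{t(2/p-s-\varepsilon)}\int\varphi\big(2^{t\alpha_2}(y-b)\big)\psi(y)\,dy
=2^{t(2/p-s-\varepsilon-\alpha_2)}\big(\psi(b)+o(1)\big)
\]
as $\ell\to\infty$. Moreover $a_m\ge2^{-t\alpha_1/p}|c_{m,0}|$ and
$2j-|m|=t\alpha_2+O(1)$. For large $\ell$ it follows that
\[
2^{js}\,2^{-\tau(2j-|m|)}a_m\gtrsim2^{t(\alpha_2(\sigma-\tau)-\varepsilon)} .
\]
The right side grows exponentially in $j$, which proves the proposition. \qed

\end{document}
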